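\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\Q{\mathcal Q}
\def\U{\mathcal U}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\ot{\otimes}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\Ad{\operatorname{Ad}}

\begin{document}
\title[Automorphisms of the Calkin algebra]{Automorphisms of the Calkin algebra are inner in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The usual axioms of set theory do not decide whether every automorphism
of the Calkin algebra is inner. We prove, with no additional axiom,
that every automorphism is inner up to an error of density zero. Given
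a *-automorphism and an orthonormal basis, one unitary operator
implements the automorphism on the $n\times n$ finite sections of all
bounded operators, with an error of Hilbert--Schmidt norm $o(\sqrt n)$.
The same holds for 2-local *-automorphisms. It follows that the Calkin
algebra has a type II$_\infty$ factor representation in which all of
its *-automorphisms are weakly inner.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}

Two basic questions about the automorphisms of an operator algebra are
whether they are implemented by operators, and how much of an
automorphism can be recovered from its values at a few points. For the
second question \v Semrl \cite{Semrl} proposed the following notion. A
map $\phi$ of an algebra into itself, linear or not, is a \emph{2-local
automorphism} if on each two-element set it agrees with some
automorphism. If *-automorphisms can be used, we speak of a
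\emph{2-local *-automorphism}.

Let $H$ be a separable infinite dimensional complex Hilbert space.
\v Semrl showed that the 2-local automorphisms of $B(H)$ are
automorphisms. Moln\'ar \cite{Molnar} obtained this for all algebras of
operators on a Banach space with a Schauder basis which contain the
compact operators, and Tian and Xu \cite{TianXu} recently obtained it
for separable $C^*$-algebras. Moln\'ar constructs an implementing
operator from the action of the map on rank-one operators, and then
identifies it with the help of a diagonal operator and a weighted
shift.

In the Calkin algebra $\Q=B(H)/K(H)$ the rank-one operators are lost,
and so is the description of the automorphisms. Brown, Douglas and
Fillmore \cite{BDF} asked whether all of them are inner. Phillips and
Weaver \cite{PW} constructed outer ones from the Continuum Hypothesis
(CH). Farah \cite{Farah1} proved that there are none under the Open
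Coloring Axiom (OCA), and Vaccaro \cite{Vaccaro} classified the
endomorphisms under the same axiom. Our aim is to give a description of
an arbitrary automorphism of $\Q$ which is valid in ZFC. We shall see
that an implementing operator always exists, provided that errors are
measured in the mean.

To state the results, let $q:B(H)\to\Q$ be the quotient map. Fix any
orthonormal basis $(e_n)$ of $H$, and let $P_n$ be the projection onto
the span of $e_1,\dots,e_n$. The Hilbert--Schmidt norm is denoted by
$\|\cdot\|_2$. We call $Y\in B(H)$ \emph{negligible} if
\[
\frac1n\|P_nYP_n\|_2^2=
\frac1n\sum_{i,j\le n}|\langle Ye_j,e_i\rangle|^2\longrightarrow 0.
\]
The negligible operators form a self-adjoint linear subspace containing
$K(H)$, so it makes sense to speak of negligible elements of $\Q$. For
orientation, a projection onto a set of basis vectors is negligible
exactly when the set of their indices has density zero, and no nonzero
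Toeplitz operator is negligible.

Our main result reads as follows.

\begin{theorem}\label{T:mean}
Let $\phi$ be a *-automorphism of $\Q$. Then there is a unitary
operator $U\in B(H)$ such that, with $u=q(U)$,
\begin{equation}\label{E:main}
u^{-1}\phi(a)u-a \quad\text{is negligible for every } a\in\Q.
\end{equation}
If $\phi$ is only an algebra automorphism, the same holds with an
invertible operator $U$.
\end{theorem}

We stress that $U$ does not depend on $a$, and that $\phi$ is not
assumed to have a lifting with any regularity. The two truncations in
the definition of negligibility are both needed. If $P_nYP_n$ is
replaced there by $YP_n$, then \eqref{E:main} forces $\phi=\Ad u$ (see
the end of the proof of Theorem~\ref{T:weak}), so the theorem would be
false under CH.

On separable subalgebras the asymptotic statement turns into an exact
one. A projection $F\in B(H)$ is said to have \emph{density one} if
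$\Tr(P_nF)/n\to1$.

\begin{corollary}\label{C:dense}
Let $\phi$ be a *-automorphism of $\Q$ and let $u$ be the unitary given
by Theorem~\ref{T:mean}. For every separable $C^*$-subalgebra $\A$ of
$\Q$ there is a projection $F$ of density one such that, with $f=q(F)$,
\[
fu^*\phi(a)uf=faf\qquad(a\in\A).
\]
\end{corollary}

Next we consider the local behaviour of automorphisms. Modulo
negligible elements, a single value is enough to recognize the identity.

\begin{theorem}\label{T:local}
There is an element $z\in\Q$, depending only on the basis, such that
$\phi(a)-a$ is negligible for all $a\in\Q$ whenever $\phi$ is a
*-automorphism with $\phi(z)=z$. Consequently, every 2-local
*-automorphism of $\Q$ satisfies \eqref{E:main} for some unitary
operator $U$.
\end{theorem}

The exact analogue of the theorems of \v Semrl and Moln\'ar, on the
other hand, is independent of ZFC. This follows quickly from
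\cite{Vaccaro} and from a construction of Farah, Hirshberg and Vignati
\cite{FHV}.

\begin{proposition}\label{P:indep}
Under OCA every 2-local *-automorphism of $\Q$ is an inner
automorphism. Under CH there is a 2-local *-automorphism of $\Q$ which
is not surjective.
\end{proposition}

Finally, Theorem~\ref{T:mean} yields a representation of $\Q$ in which
all automorphisms are implemented with no error at all. Let $\U$ be a
free ultrafilter on $\N$, and let $\pi$ be the GNS representation of
the state
\begin{equation}\label{E:state}
\omega_\U(q(X))=\lim_{k\to\U}\frac1{k!}\Tr(P_{k!}X)\qquad(X\in B(H)).
\end{equation}
It is faithful because $\Q$ is simple. Type II$_\infty$ factor
representations of $\Q$ go back to Anderson and Bunce \cite{AB}; the
point of the next theorem is its assertion about automorphisms.

\begin{theorem}\label{T:weak}
The algebra $\pi(\Q)''$ is a factor of type II$_\infty$. For every
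*-automorphism $\phi$ of $\Q$ there is a unitary $J\in\pi(\Q)''$,
unique up to a scalar, such that
\[
\pi(\phi(a))=J\pi(a)J^*\qquad(a\in\Q).
\]
Thus the group of *-automorphisms of $\Q$ is the unitary normalizer of
$\pi(\Q)$ in $\pi(\Q)''$ modulo the scalars.
\end{theorem}

This has a purely algebraic consequence. A homomorphism of a group
$\Gamma$ into the outer automorphism group of an algebra with trivial
centre has an obstruction class in $H^3(\Gamma,\mathbb T)$. For the
hyperfinite II$_1$ factor nonzero classes occur already for finite
cyclic groups \cite{Connes2}. For $\Q$ they never do.

\begin{corollary}\label{C:obstr}
Let $\Gamma$ be a group and let $\phi_g$ $(g\in\Gamma)$ be
*-automorphisms of $\Q$ such that each $\phi_g\phi_h\phi_{gh}^{-1}$ is
inner. Then there are unitaries $u_{g,h}\in\Q$ with
\[
\phi_g\phi_h=\Ad u_{g,h}\circ\phi_{gh},\qquad
u_{g,h}u_{gh,l}=\phi_g(u_{h,l})u_{g,hl}\qquad(g,h,l\in\Gamma).
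\]
Moreover, if $\phi$ is a *-automorphism and $\phi^n=\Ad w$ for a
unitary $w\in\Q$, then $\phi(w)=w$.
\end{corollary}

The automorphisms constructed in \cite{PW} are inner on every separable
subalgebra. We do not know whether all automorphisms have this
property; Corollary~\ref{C:dense} gives it only after a compression.

Let us indicate the origin of our methods. The outline of the proof is
that of \cite{Molnar}. A direct sum of finite dimensional
representations of a Kazhdan group takes the place of the diagonal
operator, and a block shift removes the remaining scalars. Such direct
sums were introduced into the theory of extensions by Wassermann
\cite{Wassermann}. The earlier work closest to ours in technique is
Farah's study \cite{Farah2} of their relative commutants in $\Q$ by
means of normalized Hilbert--Schmidt norms. Lemma~\ref{L:states} below
is the standard hypertrace argument of Connes \cite{Connes1} combined
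with property (T), and Lemma~\ref{L:R} is a direct application of
Voiculescu's theorem. The new steps are Lemmas~\ref{L:exist} and
\ref{L:unique}, which provide a substitute for the images of rank-one
operators.

\section{Proofs}

We shall use Voiculescu's theorem \cite{Voiculescu} in the following
form. Let $\mathcal C\subset B(H)$ be a separable $C^*$-algebra
containing $I$, and let $\sigma$ be a unital representation of
$\mathcal C$ on a separable Hilbert space $H_\sigma$ which annihilates
$\mathcal C\cap K(H)$. Then there is a unitary $W:H\oplus H_\sigma\to H$
such that $YW-W(Y\oplus\sigma(Y))$ is compact for every
$Y\in\mathcal C$.

The group $G=SL_3(\Z)$ has Kazhdan's property (T) (see \cite{BHV}).
Hence there are a finite set $\Sigma\subset G$ and a constant $\kappa$
such that, for every unitary representation $\sigma$ of $G$ and every
vector $x$,
\begin{equation}\label{E:T}
\|x-x_0\|\le\kappa\max_{s\in\Sigma}\|\sigma(s)x-x\|,
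\end{equation}
where $x_0$ is the projection of $x$ onto the space of invariant
vectors.

Choose primes $p_k$ with $2p_k<p_{k+1}<4p_k$ and put $d_k=p_k^2+p_k$.
Then
\begin{equation}\label{E:growth}
4d_k\le d_{k+1}\le16d_k.
\end{equation}
The action of $G$ on the projective plane over the field with $p_k$
elements is doubly transitive. So the functions with sum zero on this
plane carry an irreducible unitary representation $\rho_k$ of $G$, of
dimension $d_k$.

Divide the basis $(e_n)$ into consecutive groups of $d_1,d_2,\dots$
vectors, and let $V_k$ be the span of the $k$th group. Let
$\iota_k:V_k\to H$ be the inclusion, $E_k=\iota_k\iota_k^*$, and $\tr_k$
the normalized trace on $B(V_k)$. For $X\in B(H)$ set
\[
X_{jk}=\iota_j^*X\iota_k,\qquad \Delta(X)=\sum_k\tr_k(X_{kk})E_k.
\]
The algebra of operators commuting with all the $E_k$ is denoted by
$\D$, and for $D\in\D$ we write $D_k=D_{kk}$. We let $\rho_k$ act on
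$V_k$ and put $\rho(g)=\bigoplus_k\rho_k(g)\in\D$.

For an operator $\xi$ defined on $V_k$ let
$|\xi|=(\tr_k\xi^*\xi)^{1/2}$. If $(A_k)$ and $(B_k)$ are sequences of
finite rank operators, bounded in the operator norm, we write
\[
A_k\approx B_k\qquad\text{if}\qquad\|A_k-B_k\|_2^2=o(d_k).
\]
The index may be restricted to an infinite subset of $\N$. This
relation is preserved by taking adjoints and by multiplication on
either side by bounded sequences. By \eqref{E:growth} it is also
preserved by a fixed shift of the index. If $K$ is compact and $(A_k)$
is a bounded sequence whose ranks are $O(d_k)$, then $KA_k\approx0$, as
one sees by approximating $K$ with finite rank operators.

If $L$ is a Hilbert space and $y\in L$, define
$\gamma_{k,y}:V_k\to H\ot L$ by $\gamma_{k,y}x=x\ot y$. The $\rho_k$ are
irreducible and pairwise inequivalent. Therefore, by Schur's lemma,
these are all the operators intertwining $\rho_k$ with $\rho\ot I$. For
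$\|y\|=1$ we obtain states
\[
\omega_{k,y}(Y)=\tr_k(\gamma_{k,y}^*Y\gamma_{k,y})\qquad(Y\in B(H\ot L)).
\]
A state on $B(H\ot L)$ will be called \emph{invariant} if it is
invariant under conjugation by $\rho(s)\ot I$ for every $s\in\Sigma$.

\begin{lemma}\label{L:states}
Every invariant state on $B(H\ot L)$ belongs to the weak* closed convex
hull of the states $\omega_{k,y}$. In particular, every invariant state
$\omega$ on $B(H)$ satisfies $\omega=\omega\circ\Delta$.
\end{lemma}

\begin{proof}
Let $\omega$ be invariant and write
$\alpha_g=\Ad(\rho(g)\ot I)$. Choose a net $(h_i)$ of positive operators
of trace one with $\Tr(h_i\,\cdot\,)\to\omega$ in the weak* topology.
For $s\in\Sigma$ we have $\alpha_s(h_i)-h_i\to0$ weakly in the trace
class. Passing to convex combinations, we can assume that this
convergence holds in the trace norm. The Powers--St{\o}rmer inequality
\cite{PS} gives
\[
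\|\alpha_s(h_i^{1/2})-h_i^{1/2}\|_2^2\le\|\alpha_s(h_i)-h_i\|_1\to0.
\]
Apply \eqref{E:T} to the representation $\alpha$ on the
Hilbert--Schmidt class. After normalizing, we get operators $b_i$ which
commute with $\rho(G)\ot I$ and satisfy $\|b_i\|_2=1$ and
$\|b_i-h_i^{1/2}\|_2\to0$. Hence $\Tr(b_ib_i^*\,\cdot\,)\to\omega$. By
Schur's lemma $b_ib_i^*=\sum_kE_k\ot c_{ik}$ with positive trace class
operators $c_{ik}$ on $L$. Diagonalizing these, we see that
$\Tr(b_ib_i^*\,\cdot\,)$ is a countable convex combination of states
$\omega_{k,y}$. For the last assertion take $L=\C$ and note that
$\omega_{k,1}=\omega_{k,1}\circ\Delta$.
\end{proof}

In the next three lemmas $\phi$ is a fixed *-automorphism of $\Q$. For
each $X\in B(H)$ we choose $X^\phi\in B(H)$ with
$q(X^\phi)=\phi(q(X))$ and $\|X^\phi\|\le\|X\|$. The map
$X\mapsto X^\phi$ is a unital *-homomorphism modulo compact operators.

\begin{lemma}\label{L:R}
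Let $\B\subset B(H)$ be a separable $C^*$-algebra containing $I$. There
is a contraction $R:H\to H\ot\ell^2$ such that $R^*R-I$ and all the
operators $(B\ot I)R-RB^\phi$ $(B\in\B)$ are compact.
\end{lemma}

\begin{proof}
Take a unitary $W:H\ot\ell^2\to H$. Since $B\ot I$ is compact only for
$B=0$, the formula
\[
\sigma(B)=\phi^{-1}\bigl(q(W(B\ot I)W^*)\bigr)
\]
defines an injective unital *-homomorphism $\sigma:\B\to\Q$. Apply
Voiculescu's theorem to the algebra $q^{-1}(\sigma(\B))$ and its
representation $\sigma^{-1}\circ q$ on $H$. Restricting the resulting
unitary to the second summand, we get an isometry $Z\in B(H)$ with
\[
\sigma(B)q(Z)=q(Z)q(B)\qquad(B\in\B).
\]
On applying $\phi$ to this equality we find that $R=W^*Z^\phi$ has the
required properties.
\end{proof}

Let $S\subset\N$ be infinite. By a \emph{frame} on $S$ we mean a bounded
sequence of operators $\xi_k:V_k\to H$ $(k\in S)$ such that
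\[
\xi_k^*\xi_k\approx I_{V_k}\qquad\text{and}\qquad
\rho(s)^\phi\xi_k\approx\xi_k\rho_k(s)\quad(s\in\Sigma).
\]
For contractions the first condition is equivalent to $|\xi_k|\to1$,
because then $|I-\xi_k^*\xi_k|^2\le1-|\xi_k|^2$.

\begin{lemma}\label{L:exist}
Let $S\subset\N$ be infinite and let $D\in\D$. On some infinite subset
of $S$ there is a frame $(\xi_k)$ of contractions with
$D^\phi\xi_k\approx\xi_kD_k$.
\end{lemma}

\begin{proof}
Let $F_m=\sum_{k\in S,\,k>m}E_k$. Take $R$ from Lemma~\ref{L:R} for the
$C^*$-algebra $\B\subset\D$ generated by $\rho(G)$, $D$ and all the
$F_m$. As $\B$ is self-adjoint, the operators $R^*(B\ot I)-B^\phi R^*$
$(B\in\B)$ are compact as well.

Let $\omega_0(q(X))=\lim\tr_k(X_{kk})$, the limit being taken along a
free ultrafilter containing $S$. This is a state on $\Q$ which is
invariant under conjugation by $q(\rho(G))$. It follows from the
properties of $R$ that
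\[
\omega(Y)=\omega_0\bigl(\phi^{-1}(q(R^*YR))\bigr)
\qquad(Y\in B(H\ot\ell^2))
\]
is an invariant state, and that
\[
\omega(RR^*)=1,\qquad\omega(F_m\ot I)=\omega_0(q(F_m))=1.
\]
By Lemma~\ref{L:states}, for each $m\ge1$ there are an index $k$ and a
unit vector $y$ with
\[
\omega_{k,y}(RR^*)+\omega_{k,y}(F_m\ot I)>2-1/m.
\]
The first term equals $|R^*\gamma_{k,y}|^2\le1$, and the second is $0$
or $1$. Hence $k\in S$, $k>m$ and $|R^*\gamma_{k,y}|^2>1-1/m$.

We thus obtain an infinite subset of $S$ and unit vectors $y_k$ such
that the contractions $\xi_k=R^*\gamma_{k,y_k}$ satisfy $|\xi_k|\to1$
along this subset. For $B\in\B$ we have
\[
B^\phi\xi_k\approx R^*(B\ot I)\gamma_{k,y_k}=\xi_kB_k.
\]
Taking $B=\rho(s)$ and $B=D$ completes the proof.
\end{proof}

The frame just constructed may seem to depend on $D$. The next lemma
shows that it essentially does not, and this is what allows us to treat
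all operators at once.

\begin{lemma}\label{L:unique}
If $(\xi_k)$ and $(\eta_k)$ are frames on the same set $S$, then
$\eta_k\approx\lambda_k\xi_k$ for some scalars $\lambda_k$ of modulus
one.
\end{lemma}

\begin{proof}
Since $\rho(s)^\phi$ is unitary modulo compact operators, we have
\[
\rho_k(s)^*\xi_k^*\eta_k\rho_k(s)\approx\xi_k^*\eta_k\qquad(s\in\Sigma).
\]
Apply \eqref{E:T} to the representation $\Ad\rho_k$ on $B(V_k)$. This
gives $\xi_k^*\eta_k\approx\lambda_kI$, where
$\lambda_k=\tr_k(\xi_k^*\eta_k)$. Moreover,
\[
|\eta_k-\lambda_k\xi_k|^2=1-|\lambda_k|^2+o(1).
\]
So it is enough to show that $|\lambda_k|\to1$.

Suppose the contrary. Shrinking $S$, we can assume that
$\lambda_k\to\lambda$ with $|\lambda|<1$, and also that
$\sum_{j\in S,\,j<k}d_j=o(d_k)$. Replacing $\eta_k$ by
$(1-|\lambda|^2)^{-1/2}(\eta_k-\lambda\xi_k)$, we get two frames with
$\xi_k^*\eta_k\approx0$. Use them as the two components of operators
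$W_k:V_k\ot\C^2\to H$. Then
\begin{equation}\label{E:W}
W_k^*W_k\approx I,\qquad
\rho(s)^\phi W_k\approx W_k(\rho_k(s)\ot I)\quad(s\in\Sigma).
\end{equation}

We can assume that the $W_k$ are isometries with pairwise orthogonal
ranges. Indeed, construct such isometries $\tilde W_k$ recursively as
follows. Let $F_k$ be the projection onto the sum of the ranges of the
preceding ones, so that its rank is $o(d_k)$. By the polar
decomposition, $(I-F_k)W_k=\tilde W_kA_k$, where $A_k\ge0$ and
$\tilde W_k$ is an isometry into $(I-F_k)H$. We have
$(I-F_k)W_k\approx W_k$ and hence $A_k^2\approx I$. Since
$|t-1|\le|t^2-1|$ for $t\ge0$, it follows that $A_k\approx I$ and
$\tilde W_k\approx W_k$.

Taking limits along a free ultrafilter on $S$, define
\[
\Lambda(X)=\lim\,(\tr_k\ot\operatorname{id})(W_k^*X^\phi W_k)
\in M_2(\C)\qquad(X\in B(H)).
\]
Compact perturbations of $X^\phi$ do not affect the limit. So $\Lambda$
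is the composition of $\phi\circ q$ with a unital completely positive
map on $\Q$. By \eqref{E:W} it is invariant under conjugation by each
$\rho(s)$. Composing $\Lambda$ with the states of $M_2(\C)$ and using
Lemma~\ref{L:states}, we obtain $\Lambda=\Lambda\circ\Delta$.

Let $w\in M_2(\C)$ be unitary. The operator
$Y=\sum_{k\in S}W_k(I\ot w)W_k^*$ is a contraction. As $\phi$ is
surjective, there is a contraction $X$ for which $X^\phi-Y$ is compact.
The contraction $Z_w=\Delta(X)$ then satisfies
$\Lambda(Z_w)=\Lambda(X)=w$. By the Schwarz inequality,
\[
I=\Lambda(Z_w)^*\Lambda(Z_w)\le\Lambda(Z_w^*Z_w)\le I.
\]
Equality in the Schwarz inequality implies that
$\Lambda(AZ_w)=\Lambda(A)\Lambda(Z_w)$ for all $A\in B(H)$ \cite{Choi}.
But the range of $\Delta$ is commutative. Therefore
\[
w'w=\Lambda(Z_{w'}Z_w)=\Lambda(Z_wZ_{w'})=ww'
\]
for all unitaries $w,w'\in M_2(\C)$, which is absurd.
\end{proof}

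For the rest of the paper we fix isometries $v_k:V_k\to V_{k+1}$, and
let $v\in B(H)$ be the isometry given by $v\iota_k=\iota_{k+1}v_k$.

\begin{proof}[Proof of Theorem~\ref{T:mean}]
Let $\phi$ be a *-automorphism. Denote by $\delta_k$ the infimum of
\[
1-|\xi|+\sum_{s\in\Sigma}|\rho(s)^\phi\xi-\xi\rho_k(s)|
\]
over all contractions $\xi:V_k\to H$. By Lemma~\ref{L:exist} every
subsequence of $(\delta_k)$ has a further subsequence tending to $0$.
Thus $\delta_k\to0$, and there exists a frame on $\N$.

Let $(\xi_k)$ be any frame on $\N$. Then
\begin{equation}\label{E:block}
D^\phi\xi_k\approx\xi_kD_k\qquad(D\in\D).
\end{equation}
Indeed, for a given $D$, Lemmas~\ref{L:exist} and \ref{L:unique} show
that every infinite set of indices has an infinite subset along which
this relation holds.

We next prove that
\begin{equation}\label{E:diag}
\xi_k^*X^\phi\xi_k\approx X_{kk}\qquad(X\in B(H)).
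\end{equation}
Take limits along an arbitrary free ultrafilter on $\N$. The functional
$\omega(X)=\lim\tr_k(\xi_k^*X^\phi\xi_k)$ is an invariant state on
$B(H)$. By Lemma~\ref{L:states} and \eqref{E:block},
\[
\omega(X)=\omega(\Delta(X))=\lim\tr_k(X_{kk}).
\]
Substitute $DX$ for $X$, where $D\in\D$. Since \eqref{E:block} for $D^*$
gives $\xi_k^*D^\phi\approx D_k\xi_k^*$, we obtain
\[
\lim\tr_k\bigl(D_k(\xi_k^*X^\phi\xi_k-X_{kk})\bigr)=0.
\]
The choice $D_k=(\xi_k^*X^\phi\xi_k-X_{kk})^*$ shows that
$|\xi_k^*X^\phi\xi_k-X_{kk}|$ tends to $0$ along the ultrafilter. As
the ultrafilter was arbitrary, \eqref{E:diag} follows.

Now we use the shift $v$ to relate neighbouring blocks. Put
$\eta_k=(v^\phi)^*\xi_{k+1}v_k$. If $D\in\D$, then $vDv^*$ belongs to
$\D$, its block on $V_{k+1}$ is $v_kD_kv_k^*$, and $Dv^*=v^*(vDv^*)$.
So \eqref{E:block} yields
\[
D^\phi\eta_k\approx(v^\phi)^*(vDv^*)^\phi\xi_{k+1}v_k\approx\eta_kD_k,
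\qquad
v^\phi\eta_k\approx(vv^*)^\phi\xi_{k+1}v_k\approx\xi_{k+1}v_k.
\]
The second relation implies that
$\eta_k^*\eta_k=v_k^*\xi_{k+1}^*v^\phi\eta_k\approx I$. Hence $(\eta_k)$
is a frame. By Lemma~\ref{L:unique} we have
$\eta_k\approx\lambda_k\xi_k$ with $|\lambda_k|=1$, and so
$\lambda_kv^\phi\xi_k\approx\xi_{k+1}v_k$. Replace $\xi_k$ by
$\mu_k\xi_k$, where $\mu_1=1$ and $\mu_{k+1}=\mu_k\bar\lambda_k$. The
new frame satisfies
\begin{equation}\label{E:shift}
v^\phi\xi_k\approx\xi_{k+1}v_k.
\end{equation}

For any frame with the property \eqref{E:shift} and any fixed $r\ge0$
we have
\begin{equation}\label{E:off}
\xi_{k+r}^*X^\phi\xi_k\approx X_{k+r,k}\qquad(X\in B(H)).
\end{equation}
To see this, let $w_k:V_k\to V_{k+r}$ be defined by
$v^r\iota_k=\iota_{k+r}w_k$. Writing $X=(Xv^{*r})v^r$, and using first
\eqref{E:shift} and then \eqref{E:diag}, we compute
\[
\xi_{k+r}^*X^\phi\xi_k\approx\xi_{k+r}^*(Xv^{*r})^\phi\xi_{k+r}w_k
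\approx\iota_{k+r}^*Xv^{*r}\iota_{k+r}w_k=X_{k+r,k}.
\]

Our next task is to find a unitary $U$ with
\begin{equation}\label{E:U}
U\iota_k\approx\xi_k.
\end{equation}
Take $R$ from Lemma~\ref{L:R} for the $C^*$-algebra generated by
$\rho(G)$. Then $|R\xi_k|\to1$ and
$(\rho(s)\ot I)R\xi_k\approx R\xi_k\rho_k(s)$ for $s\in\Sigma$. Apply
\eqref{E:T} to the natural representation of $G$ on the
Hilbert--Schmidt operators from $V_k$ to $H\ot\ell^2$. It shows that
$R\xi_k\approx\gamma_{k,y_k}$ for some unit vectors $y_k$. The
$\gamma_{k,y_k}$ are isometries with orthogonal ranges, so they are the
restrictions of one isometry $\gamma:H\to H\ot\ell^2$. The contraction
$T=R^*\gamma$ satisfies
\[
T\iota_k\approx R^*R\xi_k\approx\xi_k.
\]
Let $T=U_0A$ be its polar decomposition. From $(I-A)^2\le I-A^2$ we get
$|(I-A)\iota_k|^2\le1-|T\iota_k|^2\to0$. Thus the partial isometry $U_0$
satisfies $U_0\iota_k\approx\xi_k$. In particular, it has infinite rank.

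Choose recursively integers $k_1<k_2<\dots$ and orthonormal vectors
$f_1,f_2,\dots$ in the initial space of $U_0$ such that $E_kf_j=0$ for
$k\le k_j$ and $\|E_kf_j\|^2\le2^{-j}$ for $k>k_{j+1}$. The projection
$F$ onto their closed span satisfies $\Tr(E_kF)\le2$ for every $k$.
Hence $U_1=U_0(I-F)$ is a partial isometry with
$U_1\iota_k\approx\xi_k$. Its kernel and cokernel are both infinite
dimensional, so it extends to a unitary $U$. The ranges of $U_1$ and
$U-U_1$ are orthogonal, which gives
\[
|(U-U_1)\iota_k|^2=1-|U_1\iota_k|^2\to0.
\]
This proves \eqref{E:U}.

Now let $X\in B(H)$ and $Y=U^*X^\phi U-X$. By \eqref{E:U} and by
\eqref{E:off}, applied to $X$ and to $X^*$, we have
$Y_{k+r,k}\approx0$ and $Y_{k,k+r}\approx0$ for every fixed $r\ge0$.
Fix $m\in\N$. For large $n$ let $k$ be the index with $e_n\in V_k$, so
that $n\ge d_{k-1}\ge d_k/16$. By \eqref{E:growth},
\[
\|P_nYP_n\|_2^2\le\sum_{k-m\le i,j\le k}\|Y_{ij}\|_2^2
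+2\|Y\|^2\sum_{j<k-m}d_j\le o(d_k)+2\|Y\|^24^{-m}d_k.
\]
Consequently $\limsup_n\|P_nYP_n\|_2^2/n\le32\|Y\|^24^{-m}$. Since $m$
was arbitrary, $Y$ is negligible. This is \eqref{E:main}.

Finally, every algebra automorphism of a $C^*$-algebra is the
composition of a *-automorphism and the exponential of a derivation,
and every derivation of a simple unital $C^*$-algebra is inner (see
\cite[Section 4.1]{Sakai}). So an algebra automorphism of $\Q$ has the
form $a\mapsto q(e^B)\phi(a)q(e^{-B})$ with $B\in B(H)$ and a
*-automorphism $\phi$. It satisfies \eqref{E:main} with $e^BU$ in place
of $U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dense}]
Let $(a_i)$ be a dense sequence in the self-adjoint part of $\A$, and
let $Y^i$ be a self-adjoint lifting of $u^*\phi(a_i)u-a_i$. We need a
projection $F$ of density one such that every $FY^iF$ is compact.
Since $Y^i$ is negligible and $d_1+\dots+d_k\le2d_k$, we have
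$\sum_{j\le k}\|Y^i_{jk}\|_2^2=o(d_k)$.

For $m\ge1$ let $V_k^m$ consist of those vectors of $V_k$ which, for
every $i\le m$, satisfy two conditions: they are orthogonal to $Y^iV_j$
for $j<k-m$, and they lie in the spectral subspace of
$(Y^i_{jk})^*Y^i_{jk}$ corresponding to $[0,m^{-4}]$ for
$k-m\le j\le k$. The codimension of $V_k^m$ in $V_k$ is at most
\[
m4^{-m}d_k+m^4\sum_{i\le m}\sum_{j\le k}\|Y^i_{jk}\|_2^2
=(m4^{-m}+o(1))d_k.
\]
Hence, if $m_k$ tends to infinity slowly enough, the codimension of
$V_k^{m_k}$ is $o(d_k)$. Let $F_k$ be the projection onto $V_k^{m_k}$.
By \eqref{E:growth}, the projection $F=\sum_kF_k$ has density one.

Fix $i$ and choose $k_0$ with $m_k\ge i$ for $k\ge k_0$. For such $k$
and $0\le r<k$, the operator $F_{k-r}Y^iF_k$ vanishes if $r>m_k$ and
has norm at most $m_k^{-2}$ otherwise. Therefore
\[
\sum_{k\ge k_0,\;k>r}F_{k-r}Y^iF_k
\]
is compact and has norm at most $\max(r,1)^{-2}$. Summing over $r$, and
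adding the finite rank contribution of the indices $k<k_0$, we find
that the block diagonal part and the strictly upper triangular part of
$FY^iF$ are compact. As $FY^iF$ is self-adjoint, it is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
We first recall, following the method of \cite{OZ}, that every finite
subset of $\Q$ lies in the unital $C^*$-algebra generated by one
element. Adjoin to the given set two isometries whose range projections
add up to $1$, and let $\B$ be the $C^*$-algebra so generated. Choose
self-adjoint elements $h_1,\dots,h_m$ which generate $\B$ as a unital
$C^*$-algebra, with the spectrum of $h_i$ contained in $[2i,2i+1]$.
There are isometries $t_1,\dots,t_m\in\B$ with $\sum_it_it_i^*=1$. Let
$z$ be the element with real and imaginary parts
\[
\sum_{i\le m}t_ih_it_i^*\qquad\text{and}\qquad
\sum_{i<m}(t_it_{i+1}^*+t_{i+1}t_i^*).
\]
By the functional calculus, the $C^*$-algebra generated by $z$ contains
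the projections $t_it_i^*$. It therefore contains all the $t_it_j^*$
and $t_1h_it_1^*$, and hence $\sum_{i,j}t_i\B t_j^*=\B$.

Choose such an element $z$ for the set consisting of $q(v)$ and the
$q(\rho(s))$, $s\in\Sigma$. A *-automorphism $\phi$ which fixes $z$
fixes all these elements. Then $(\iota_k)$ is a frame satisfying
\eqref{E:shift}, and \eqref{E:U} holds with $U=I$. The proof of
Theorem~\ref{T:mean} now shows that $\phi(a)-a$ is negligible for every
$a\in\Q$.

Next let $\phi$ be a 2-local *-automorphism. Take a *-automorphism
$\theta$ with $\theta(z)=\phi(z)$, and let $u=q(U)$ be the unitary
which Theorem~\ref{T:mean} provides for $\theta$. Given $a\in\Q$, choose
a *-automorphism $\theta_a$ which agrees with $\phi$ at $z$ and at $a$,
and put $b=\theta^{-1}\theta_a(a)$. Since $\theta^{-1}\theta_a$ fixes
$z$, the element $b-a$ is negligible. Hence so is
\[
u^*\phi(a)u-a=(u^*\theta(b)u-b)+(b-a).\qedhere
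\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:indep}]
Let $\phi$ be a 2-local *-automorphism, let $c\in\Q$, and let $\theta$
be a *-automorphism with $\theta(c)=\phi(c)$. Applying the 2-local
property to the pairs $(c,a)$, we see that $\phi=\theta$ on the unital
$C^*$-algebra generated by $c$. By the first paragraph of the preceding
proof, $\phi$ is therefore a unital *-endomorphism.

The Fredholm index identifies the group of components of the unitary
group of $\Q$ with $\Z$. So, if $s_0\in\Q$ is the image of the
unilateral shift, then $\phi(s_0)$ has index $\pm1$. Under OCA, minus
the index of the image of $s_0$ is a positive integer which classifies
the unital *-endomorphisms of $\Q$ up to unitary equivalence
\cite[Theorem 1.1]{Vaccaro}. Hence $\phi$ is unitarily equivalent to
the identity.

For the second assertion we adapt the construction of \cite{FHV}. Call
a map into $\Q$ liftable if it has a unital completely positive
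lifting. We need two known facts about a separable unital $C^*$-algebra
$\A$. First, the liftable maps on $\A$ form a closed set in the
topology of pointwise norm convergence \cite[Theorem 6]{Arveson}.
Second, if $\mathcal O_2$ is the Cuntz algebra, then any two liftable
injective unital *-homomorphisms of $\A\ot\mathcal O_2$ into $\Q$ are
conjugate by a unitary of $\Q$. Indeed, their conjugacy classes form
the group $KK^1(\A\ot\mathcal O_2,\C)$, which vanishes because
$\mathcal O_2$ is $KK$-equivalent to zero (see \cite{Blackadar}).

Assume CH and write $\Q$ as the union of a continuous increasing chain
of separable unital $C^*$-subalgebras $\A_\alpha$, $\alpha<\omega_1$.
Let $\tau_\alpha$ be the composition of $q$ with a faithful unital
representation of $\A_\alpha\ot\mathcal O_2$ on $H$ of infinite
multiplicity. We construct liftable injective unital *-homomorphisms
$\sigma_\alpha:\A_\alpha\ot\mathcal O_2\to\Q$ which extend one another.
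Put $\sigma_0=\tau_0$. By the second fact, some unitary conjugate of
$\tau_{\alpha+1}$ extends $\sigma_\alpha$, and we take it as
$\sigma_{\alpha+1}$. At a limit ordinal we extend by continuity. The
resulting map is liftable by the first fact, since Arveson's extension
theorem allows us to extend the earlier liftings to the larger algebra.

Set $\sigma(a)=\sigma_\alpha(a\ot1)$ for $a\in\A_\alpha$. Choose
isometries $t_1,t_2\in\Q$ with $t_1t_1^*+t_2t_2^*=1$ and define
\[
\phi(a)=t_1at_1^*+t_2\sigma(a)t_2^*\qquad(a\in\Q).
\]
Each $\sigma_\alpha$ is conjugate to $\tau_\alpha$, which lifts to a
representation. By Voiculescu's theorem, $\phi$ agrees on $\A_\alpha$
with an inner automorphism. So $\phi$ is a 2-local *-automorphism. It
is not surjective, because its range commutes with $t_1t_1^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:weak}]
Let $\Omega$ be the cyclic vector of $\pi$ and put
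$\mathcal N=\pi(\Q)''$. Denote by $\M$ the tracial ultraproduct of the
algebras $B(P_{k!}H)$ along $\U$. It is a II$_1$ factor; let $\tau$ be
its trace. Define $C:\Q\to\M$ by
\[
C(q(X))=(P_{k!}XP_{k!})_k.
\]
This map annihilates the negligible elements, and
$\omega_\U=\tau\circ C$ by \eqref{E:state}.

Let $\D_0$ be the algebra of operators commuting with all the $P_{k!}$.
For $d,d'\in q(\D_0)$ and $a\in\Q$ we have
$C(d^*ad')=C(d)^*C(a)C(d')$. Since $(k-1)!/k!\to0$, the map $C$ sends
$q(\D_0)$ onto $\M$. Let $e$ be the projection onto the closure of
$\pi(q(\D_0))\Omega$. It follows that $\pi(d)\Omega\mapsto C(d)$
identifies the range of $e$ with $L^2(\M)$, and that $e\pi(a)e$ becomes
left multiplication by $C(a)$.

We claim that $e\in\mathcal N$. Given $X_1,\dots,X_m\in B(H)$, let $F$
be the projection onto the orthogonal complement of the ranges of all
the operators
\[
(I-P_{j!})X_iP_{j!}\qquad(i\le m,\ j\in\N).
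\]
For $j\ge k$ these ranges are orthogonal to $P_{k!}H$. So $F$ is the
identity on a subspace of $P_{k!}H$ of codimension at most
$m\sum_{j<k}j!=o(k!)$. As $FX_iP_{k!}=FP_{k!}X_iP_{k!}$, we get
\[
\|FX_iP_{k!}-P_{k!}X_iP_{k!}\|_2^2=o(k!).
\]
If $d\in q(\D_0)$ is chosen with $C(d)=C(q(X_i))$, this shows that
\[
\pi(q(F))\pi(q(X_i))\Omega=\pi(d)\Omega=e\pi(q(X_i))\Omega.
\]
Hence $e$ is a strong limit of projections $\pi(q(F))$, and the claim
is proved.

Thus $e\mathcal Ne$ is isomorphic to $\M$. The central support of $e$
is $1$, since its range contains the cyclic vector $\Omega$. So
$\mathcal N$ is a factor of type II. It is infinite because $\Q$
contains a nonunitary isometry.

Now let $\phi$ be a *-automorphism, take $u$ from Theorem~\ref{T:mean},
and put $\psi=\Ad u^*\circ\phi$. Then $C\circ\psi=C$. In particular,
$\psi$ preserves $\omega_\U$, and so
\[
J_0\pi(a)\Omega=\pi(\psi(a))\Omega\qquad(a\in\Q)
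\]
defines a unitary with $J_0\pi(a)J_0^*=\pi(\psi(a))$. For
$d\in q(\D_0)$ we have
\[
\langle J_0\pi(d)\Omega,\pi(d)\Omega\rangle
=\tau\bigl(C(d)^*C(\psi(d))\bigr)=\|\pi(d)\Omega\|^2.
\]
Therefore $J_0$ is the identity on the range of $e$. If
$y\in\mathcal N'$, then $y$ commutes with $e$, and hence
$J_0y\Omega=y\Omega$. Consequently,
\[
J_0y\pi(a)\Omega=J_0\pi(a)y\Omega=\pi(\psi(a))y\Omega=yJ_0\pi(a)\Omega
\qquad(a\in\Q).
\]
This shows that $J_0\in\mathcal N$. The unitary $J=\pi(u)J_0$ implements
$\phi$, and it is unique up to a scalar because $\mathcal N$ is a
factor.

Let us also justify the remark made after Theorem~\ref{T:mean}. Suppose
that $\|YP_n\|_2^2/n\to0$ for the liftings $Y$ of all the elements
$\psi(a)-a$. Then $\pi(\psi(a))\Omega=\pi(a)\Omega$ for every $a$.
Applying this to products $ab$, we get
$\pi(\psi(a))\pi(b)\Omega=\pi(a)\pi(b)\Omega$ for all $a,b\in\Q$, so
$\psi$ is the identity.
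\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:obstr}]
Let $J_g\in\pi(\Q)''$ be a unitary implementing $\phi_g$. Then
$J_gJ_hJ_{gh}^*$ implements an inner automorphism of $\Q$. By the
uniqueness in Theorem~\ref{T:weak}, it equals $\pi(u_{g,h})$ for a
unitary $u_{g,h}\in\Q$. This gives the first identity. The second holds
because the faithful representation $\pi$ sends both of its sides to
$J_gJ_hJ_lJ_{ghl}^*$. Finally, if $J\in\pi(\Q)''$ implements $\phi$ and
$\phi^n=\Ad w$, then $\pi(w)$ is a scalar multiple of $J^n$. So it
commutes with $J$, which means that $\phi(w)=w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
J. Anderson and J. Bunce,
\emph{A type II$_\infty$ factor representation of the Calkin algebra},
Amer. J. Math. \textbf{99} (1977), 515--521.

\bibitem{Arveson}
W. Arveson,
\emph{Notes on extensions of $C^*$-algebras},
Duke Math. J. \textbf{44} (1977), 329--355.

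\bibitem{BHV}
B. Bekka, P. de la Harpe and A. Valette,
\emph{Kazhdan's Property (T)},
Cambridge University Press, 2008.

\bibitem{Blackadar}
B. Blackadar,
\emph{$K$-Theory for Operator Algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{BDF}
L. G. Brown, R. G. Douglas and P. A. Fillmore,
\emph{Extensions of $C^*$-algebras and $K$-homology},
Ann. of Math. \textbf{105} (1977), 265--324.

\bibitem{Choi}
M.-D. Choi,
\emph{A Schwarz inequality for positive linear maps on $C^*$-algebras},
Illinois J. Math. \textbf{18} (1974), 565--574.

\bibitem{Connes1}
A. Connes,
\emph{Classification of injective factors},
Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem{Connes2}
A. Connes,
\emph{Periodic automorphisms of the hyperfinite factor of type II$_1$},
Acta Sci. Math. (Szeged) \textbf{39} (1977), 39--66.

\bibitem{Farah1}
I. Farah,
\emph{All automorphisms of the Calkin algebra are inner},
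Ann. of Math. \textbf{173} (2011), 619--661.

\bibitem{Farah2}
I. Farah,
\emph{Calkin algebra, Kazhdan's property (T), strongly self-absorbing
$C^*$-algebras}, arXiv:2208.12301.

\bibitem{FHV}
I. Farah, I. Hirshberg and A. Vignati,
\emph{The Calkin algebra is $\aleph_1$-universal},
Israel J. Math. \textbf{237} (2020), 287--309.

\bibitem{Molnar}
L. Moln\'ar,
\emph{Local automorphisms of operator algebras on Banach spaces},
Proc. Amer. Math. Soc. \textbf{131} (2003), 1867--1874.

\bibitem{OZ}
C. L. Olsen and W. R. Zame,
\emph{Some $C^*$-algebras with a single generator},
Trans. Amer. Math. Soc. \textbf{215} (1976), 205--217.

\bibitem{PW}
N. C. Phillips and N. Weaver,
\emph{The Calkin algebra has outer automorphisms},
Duke Math. J. \textbf{139} (2007), 185--202.

\bibitem{PS}
R. T. Powers and E. St{\o}rmer,
\emph{Free states of the canonical anticommutation relations},
Comm. Math. Phys. \textbf{16} (1970), 1--33.

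\bibitem{Sakai}
S. Sakai,
\emph{$C^*$-Algebras and $W^*$-Algebras},
Springer, 1971.

\bibitem{Semrl}
P. \v Semrl,
\emph{Local automorphisms and derivations on $B(H)$},
Proc. Amer. Math. Soc. \textbf{125} (1997), 2677--2680.

\bibitem{TianXu}
Y. Tian and J. Xu,
\emph{Local and 2-local rigidity on $C^*$-algebras},
arXiv:2612.09527.

\bibitem{Vaccaro}
A. Vaccaro,
\emph{Trivial endomorphisms of the Calkin algebra},
arXiv:1910.07230.

\bibitem{Voiculescu}
D. Voiculescu,
\emph{A non-commutative Weyl--von Neumann theorem},
Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\bibitem{Wassermann}
S. Wassermann,
\emph{$C^*$-algebras associated with groups with Kazhdan's property T},
Ann. of Math. \textbf{134} (1991), 423--431.

\end{thebibliography}

\end{document}
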